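\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[A Short Proof of Exact Asymptotics]{A Short Proof of the Exact Asymptotics for
Multidimensional Functionals of Gaussian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
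\maketitle

\begin{abstract}
We give a short proof of Campese's theorem on the exact asymptotic error in the
normal approximation of vectors of Gaussian functionals with fluctuating covariances.
It uses one interpolation and one truncation, and needs no Stein equation, coupling
or uniform integrability. The outcome is an explicit inequality for a single random
vector, which also contains the case of converging covariances and a one-term
Edgeworth expansion. An example shows that a condition left implicit in the original
statement cannot be omitted.
\end{abstract}

\section{Introduction}

Consider a sequence $(F_n)$ of centered, $\R^d$-valued functionals of an isonormal
Gaussian process over a Hilbert space $\HH$, and let $Z_n$ be a centered Gaussian vector
with the covariance of $F_n$. With $D$ the Malliavin derivative and $L^{-1}$ the
pseudo-inverse of the Ornstein--Uhlenbeck generator, put
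\[
\Gamma_{ij}(F_n)=\langle DF_{i,n},-DL^{-1}F_{j,n}\rangle_{\HH},
\qquad \sigma_{ij,n}=\sqrt{\Var\Gamma_{ij}(F_n)}
\]
and $\Delta_\Gamma(F_n)=(\sum_{i,j}\sigma_{ij,n}^2)^{1/2}$. For smooth $g$, the
difference $\E[g(F_n)]-\E[g(Z_n)]$ is $O(\Delta_\Gamma(F_n))$. Bounds of this type were
found by Nourdin and Peccati~\cite{NP09a} for $d=1$, and were extended to vectors by
Nourdin, Peccati and R\'eveillac~\cite{NPRev} and by Nourdin, Peccati and
Reinert~\cite{NPRei}.

In~\cite{NP09b}, Nourdin and Peccati identified the leading term of the error in
dimension one, assuming that $F_n$ and the standardized version $\tG_{11}(F_n)$ of
$\Gamma_{11}(F_n)$ have a joint Gaussian limit. Campese~\cite{Cam} then treated vectors
whose covariances need not converge. His main result, \cite[Theorem~3.2]{Cam}, is the
expansion
\begin{equation}\label{eq:intro}
\E[g(F_n)]-\E[g(Z_n)]
=\frac13\sum_{i,j,k=1}^d\sigma_{ij,n}\,\rho_{ijk,n}\E[\partial_{ijk}g(Z_n)]
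+o\big(\Delta_\Gamma(F_n)\big).
\end{equation}
Its hypothesis is that, for each pair $(i,j)$ contributing to $\Delta_\Gamma(F_n)$, the
Fortet--Mourier distance $\beta_{ij,n}$ from $(F_n,\tG_{ij}(F_n))$ to a Gaussian vector
with the same first two moments tends to zero. For these pairs, $\rho_{ijk,n}$ is the
covariance of $\tG_{ij}(F_n)$ and $F_{k,n}$.

Later work obtains finer expansions under additional structure. Tudor and
Yoshida~\cite{TY} work at the level of densities, given a nondegenerate limiting covariance
and bounds on higher Malliavin derivatives. For vectors in a fixed Wiener chaos
see~\cite{Chen,CCL}, and for scalar variables in one chaos or in a finite sum of chaoses
see~\cite{MPS,Man}. To our knowledge, the only proof of~\eqref{eq:intro} in its original
generality is the one in~\cite{Cam}. It quotes from~\cite{NPRei} an identity involving the
solution of the multidimensional Stein equation, and estimates three derivatives of this
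solution. It then moves to a new probability space by means of an almost sure coupling
theorem for pairs of sequences of laws \cite[Theorem~11.7.1]{Dud}, which rests on
Strassen's theorem. There the error is split into three parts, two of which are
controlled by uniform integrability.

The purpose of this paper is to prove~\eqref{eq:intro} without these tools. We
differentiate $\E[g(F_n\sin\theta+N\cos\theta)]$, where $N$ is an independent copy of
$Z_n$. The derivative is a sum of terms $\E[h(F_n)\tG_{ij}(F_n)]$ with $h$ bounded and
Lipschitz. Once the second factor is truncated, such a term is the expectation of a test
function for the Fortet--Mourier distance, so the hypothesis applies as it stands.
Integrating over $\theta$ bounds the remainder in~\eqref{eq:intro} by
\[
\frac32\,K(g)\sum_{i,j=1}^d\sigma_{ij,n}\sqrt{\beta_{ij,n}},
\]
where $K(g)$ depends only on the second and third derivatives of $g$. The only facts
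used without proof are the chain rule and the covariance formula of Malliavin calculus.

The resulting inequality, Theorem~\ref{thm:bound}, leaves us free to choose the Gaussian
vectors with which we compare. Three choices give, respectively, \eqref{eq:intro}, its
analogue for converging covariances and a one-term Edgeworth expansion. These have
separate proofs in~\cite{Cam}, none of which provides a rate for the remainder.

One point of formulation needs care. The proof in~\cite{Cam} uses that every
$\sigma_{ij,n}$ which is not of the exact order of $\Delta_\Gamma(F_n)$ is of smaller
order. This is not written in the statement, which can fail without it. We make the
condition explicit (see Remark~\ref{rem:reading}).

The individual devices are known. The interpolation is the smart path used
in~\cite{NPRei}, and formula~\eqref{eq:derivative} below is the differential form of the
identity from which~\cite{Cam} starts. Its parametrization by an angle goes back to
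Maurey and Pisier~\cite{Pis}. For complex exponentials and converging covariances, the
limit of the derivative along the path is computed in~\cite[Proposition~1]{TY}. Truncation
is the textbook way to pass from convergence in law to convergence of moments. Our
contribution is to use it quantitatively along the path, in place of the coupling.

Section~\ref{sec:prelim} contains the truncation lemma and two integration by parts
formulas. The inequality and its consequences are proved in Section~\ref{sec:main}, and
Section~\ref{sec:example} gives the example.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Fortet--Mourier metric and asymptotic normality}

For a real function $f$ on a Euclidean space, let
$\norm{f}_{BL}=\norm{f}_\infty+\norm{f}_L$, where $\norm{f}_L$ is the Lipschitz constant.
The Fortet--Mourier distance between the laws of two random vectors $U$ and $U'$ is
\[
\beta(U,U')=\sup\big\{\abs{\E[f(U)]-\E[f(U')]}\colon\norm{f}_{BL}\le1\big\}.
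\]
Note that it never exceeds $2$. Gaussian vectors are allowed to be degenerate throughout.

\begin{definition}[{\cite[Definition~2.3]{Cam}}]
A sequence $(U_n)$ of square integrable random vectors is \emph{asymptotically close to
normal} (ACN) if $\beta(U_n,U_n')\to0$, where $U_n'$ is Gaussian with the mean and
covariance of $U_n$.
\end{definition}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $(U,V)$ and $(U',V')$ be random vectors in $\R^d\times\R$ at Fortet--Mourier distance
$\beta$, with $\E[V^2]\le1$ and $\E[V'^2]\le1$. For every bounded Lipschitz function
$h\colon\R^d\to\R$,
\[
\abs{\E[h(U)V]-\E[h(U')V']}\le3\norm{h}_{BL}\sqrt\beta .
\]
\end{lemma}

\begin{proof}
We may assume $\norm{h}_{BL}\le1$. For $M>0$, let $\tau(y)=\max(-M,\min(y,M))$. The
function $(x,y)\mapsto h(x)\tau(y)$ is bounded by $M\norm{h}_\infty$ and has Lipschitz
constant at most $M\norm{h}_L+\norm{h}_\infty$, so its $BL$-norm is at most $M+1$.
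Moreover, $\abs{y-\tau(y)}=(\abs{y}-M)^+\le y^2/(4M)$. Therefore
\[
\abs{\E[h(U)V]-\E[h(U')V']}\le(M+1)\beta+\frac1{2M}.
\]
If $\beta=0$, let $M\to\infty$. Otherwise take $M=\beta^{-1/2}$ and use
$\beta\le\sqrt{2\beta}$.
\end{proof}

\subsection{Gaussian integration by parts}

If $(Z,Y)$ is a centered Gaussian vector in $\R^d\times\R$ and $f\colon\R^d\to\R$ is
differentiable with bounded gradient, then
\begin{equation}\label{eq:gauss}
\E[f(Z)Y]=\sum_{k=1}^d\E[Z_kY]\E[\partial_kf(Z)].
\end{equation}
We recall the proof, which needs neither a density for $Z$ nor continuity of $\nabla f$.
By scaling, assume $\E[Y^2]=1$, and put $a=\E[ZY]\in\R^d$. Then $W=Z-aY$ is independent
of $Y$. For fixed $W$, the function $y\mapsto f(W+ay)$ is Lipschitz with derivative
$\langle a,\nabla f(W+ay)\rangle$. Integrating by parts against the standard normal
density gives~\eqref{eq:gauss}.

\subsection{Operators from Malliavin calculus}

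Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\HH$. The
operators $D$, $L^{-1}$ and the spaces $\mathbb{D}^{1,p}$ are defined as
in~\cite{NP12,Nua}. We use two standard facts. If $F_1,\dots,F_d\in\mathbb{D}^{1,2}$ and
$f\in C^1(\R^d)$ has bounded gradient, then $f(F)\in\mathbb{D}^{1,2}$ and
$Df(F)=\sum_i\partial_if(F)DF_i$ \cite[Proposition~1.2.3]{Nua}. If
$G,H\in\mathbb{D}^{1,2}$ and $H$ is centered, then
$\E[GH]=\E[\langle DG,-DL^{-1}H\rangle_\HH]$ \cite[Theorem~2.9.1]{NP12}.

For centered $F=(F_1,\dots,F_d)$, $f$ as above and
$\Gamma_{ij}(F)=\langle DF_i,-DL^{-1}F_j\rangle_\HH$, these combine to
\begin{equation}\label{eq:mall}
\E[f(F)F_j]=\sum_{i=1}^d\E[\partial_if(F)\,\Gamma_{ij}(F)].
\end{equation}
In particular, $\E[\Gamma_{ij}(F)]=\E[F_iF_j]$.

\section{Main results}\label{sec:main}

We work in the setting of~\cite{Cam}: the vectors $F$ and $F_n$ are centered and have
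components in $\mathbb{D}^{1,4}$, so that the $\Gamma_{ij}$ have finite variance. We write
\[
\sigma_{ij}=\sqrt{\Var\Gamma_{ij}(F)},\qquad
\tG_{ij}(F)=\frac{\Gamma_{ij}(F)-\E[F_iF_j]}{\sigma_{ij}},
\]
with $\tG_{ij}(F)=0$ if $\sigma_{ij}=0$. An index $n$ is added to quantities that refer to
$F_n$. The function $g\colon\R^d\to\R$ is three times differentiable with bounded second
and third derivatives, so that
\[
K(g)=\max_{i,j}\norm{\partial_{ij}g}_{BL}<\infty .
\]
All indices $i,j,k$ run from $1$ to $d$. Everything below follows from one inequality.

\begin{theorem}[Remainder bound]\label{thm:bound}
Let $Z$ be a centered Gaussian vector in $\R^d$ with covariance $C$. For each $(i,j)$, let
$(Z,Y_{ij})$ be any centered Gaussian vector in $\R^d\times\R$ with $\E[Y_{ij}^2]\le1$, and
put
\[
m_{ij}=\E[F_iF_j]-C_{ij},\quad
\rho_{ijk}=\E[Y_{ij}Z_k],\quad
\beta_{ij}=\beta\big((F,\tG_{ij}(F)),(Z,Y_{ij})\big),
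\]
\[
A=\sum_{i,j}m_{ij}\E[\partial_{ij}g(Z)],\qquad
B=\sum_{i,j,k}\sigma_{ij}\,\rho_{ijk}\E[\partial_{ijk}g(Z)].
\]
Then
\begin{equation}\label{eq:bound}
\abs{\E[g(F)]-\E[g(Z)]-\frac A2-\frac B3}
\le\frac32K(g)\sum_{i,j}\big(\abs{m_{ij}}+\sigma_{ij}\big)\sqrt{\beta_{ij}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $N$ be a copy of $Z$, independent of all other variables. For $0\le\theta\le\pi/2$,
write $s=\sin\theta$, $c=\cos\theta$ and
\[
\Psi(\theta)=\E[g(sF+cN)],\qquad h_{ij}(x)=\E[\partial_{ij}g(sx+cN)].
\]
Since $\nabla g$ grows at most linearly and $F$, $N$ are square integrable, $\Psi$ is of
class $C^1$, with $\Psi'(\theta)=\sum_j\E[\partial_jg(sF+cN)(cF_j-sN_j)]$.
Apply~\eqref{eq:mall} to the terms with $F_j$, holding $N$ fixed, and~\eqref{eq:gauss} to
the terms with $N_j$, holding $F$ fixed. This gives
\begin{equation}\label{eq:derivative}
\begin{split}
\Psi'(\theta)&=sc\sum_{i,j}\E\big[h_{ij}(F)\,(\Gamma_{ij}(F)-C_{ij})\big]\\
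&=sc\sum_{i,j}\Big(m_{ij}\E[h_{ij}(F)]+\sigma_{ij}\E[h_{ij}(F)\tG_{ij}(F)]\Big).
\end{split}
\end{equation}

Now replace $(F,\tG_{ij}(F))$ by $(Z,Y_{ij})$ in the last two expectations. As
$\norm{h_{ij}}_{BL}\le K(g)$, the first changes by at most
$K(g)\beta_{ij}\le3K(g)\sqrt{\beta_{ij}}$, and the second by at most
$3K(g)\sqrt{\beta_{ij}}$ according to Lemma~\ref{lem:trunc}. The new expectations are
explicit. Indeed, $sZ+cN$ has the law of $Z$, and its $k$th component has covariance
$s\rho_{ijk}$ with $Y_{ij}$. Hence, by~\eqref{eq:gauss},
\[
\E[h_{ij}(Z)]=\E[\partial_{ij}g(Z)],\qquad
\E[h_{ij}(Z)Y_{ij}]=s\sum_k\rho_{ijk}\E[\partial_{ijk}g(Z)].
\]
We have shown that
\[
\abs{\Psi'(\theta)-sc\,A-s^2c\,B}
\le3sc\,K(g)\sum_{i,j}\big(\abs{m_{ij}}+\sigma_{ij}\big)\sqrt{\beta_{ij}}.
\]
Over $[0,\pi/2]$, the functions $sc$ and $s^2c$ have integrals $1/2$ and $1/3$, and
$\Psi'$ has integral $\E[g(F)]-\E[g(Z)]$. This proves~\eqref{eq:bound}.
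\end{proof}

We turn to sequences. Let $Z_n$ be centered Gaussian with the covariance of $F_n$, and let
$\I$ be a set of pairs $(i,j)$. Sequences by which we divide are assumed to be positive.

\begin{theorem}[Fluctuating covariances, {\cite[Theorem~3.2]{Cam}}]\label{thm:main}
Suppose that
\begin{enumerate}
\item[(i)] for $(i,j)\in\I$, the sequence $(F_n,\tG_{ij}(F_n))$ is ACN, with associated
Gaussian sequence $(Z_n,\tZ_{ij,n})$;
\item[(ii)] for $(i,j)\notin\I$, one has $\sigma_{ij,n}/\Delta_\Gamma(F_n)\to0$.
\end{enumerate}
Put $\rho_{ijk,n}=\E[\tZ_{ij,n}Z_{k,n}]$ for $(i,j)\in\I$ and $\rho_{ijk,n}=0$ otherwise.
Then
\begin{equation}\label{eq:main}
\frac{1}{\Delta_\Gamma(F_n)}\Big(\E[g(F_n)]-\E[g(Z_n)]
-\frac13\sum_{i,j,k}\sigma_{ij,n}\,\rho_{ijk,n}\E[\partial_{ijk}g(Z_n)]\Big)\to0 .
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:bound} to $F_n$ and $Z_n$, with $Y_{ij}=\tZ_{ij,n}$ for
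$(i,j)\in\I$ and $Y_{ij}=0$ otherwise. All $m_{ij}$ vanish, so the left side
of~\eqref{eq:main} is bounded in absolute value by
\begin{equation}\label{eq:rate}
\frac32K(g)\sum_{i,j}\frac{\sigma_{ij,n}}{\Delta_\Gamma(F_n)}\sqrt{\beta_{ij,n}}.
\end{equation}
Each summand is a product of two bounded factors, one of which tends to zero.
\end{proof}

\begin{remark}\label{rem:reading}
a) Campese's theorem is the case in which $\I$ consists of the pairs with
$\sigma_{ij,n}\asymp\Delta_\Gamma(F_n)$, meaning that the ratio of the two is eventually
bounded away from $0$ and $\infty$. Condition~(ii) is the step of his proof in which the
remaining pairs are discarded. It is automatic if the ratios converge. It is also
automatic if $\I$ consists of the pairs whose ratio has a positive upper limit, which is
the formulation of \cite[Proposition~4.1]{Cam}. Section~\ref{sec:example} shows that it
cannot be dropped. Under~(i) alone, \eqref{eq:rate} still bounds the absolute value of the
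left side of~\eqref{eq:main} by
\[
o(1)+3K(g)\sum_{(i,j)\notin\I}\frac{\sigma_{ij,n}}{\Delta_\Gamma(F_n)}.
\]

b) The covariances of $(F_n)$ may be singular or unbounded, and the convergence is uniform
over $\{g\colon K(g)\le1\}$. The assumptions of~\cite{Cam} that $\Delta_\Gamma(F_n)\to0$
and that $\nabla g$ is bounded were not needed.
\end{remark}

For a fixed centered Gaussian vector $Z$ with covariance $C$, let
$m_{ij,n}=\E[F_{i,n}F_{j,n}]-C_{ij}$ and
$\varphi_C(F_n)=\Delta_\Gamma(F_n)+(\sum_{i,j}m_{ij,n}^2)^{1/2}$.

\begin{theorem}[Converging covariances, {\cite[Theorem~3.4]{Cam}}]\label{thm:conv}
Suppose that, for $(i,j)\in\I$, the sequence $(F_n,\tG_{ij}(F_n))$ converges in law to a
centered Gaussian vector $(Z,\tZ_{ij})$, and that
$\abs{m_{ij,n}}+\sigma_{ij,n}=o(\varphi_C(F_n))$ for $(i,j)\notin\I$. Put
$\rho_{ijk}=\E[\tZ_{ij}Z_k]$ for $(i,j)\in\I$ and $\rho_{ijk}=0$ otherwise. Then
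\begin{multline*}
\E[g(F_n)]-\E[g(Z)]=\frac12\sum_{i,j}m_{ij,n}\E[\partial_{ij}g(Z)]\\
+\frac13\sum_{i,j,k}\sigma_{ij,n}\,\rho_{ijk}\E[\partial_{ijk}g(Z)]
+o\big(\varphi_C(F_n)\big).
\end{multline*}
\end{theorem}

\begin{proof}
Take $Y_{ij}=\tZ_{ij}$ for $(i,j)\in\I$ and $Y_{ij}=0$ otherwise. For $(i,j)\in\I$, Fatou's
lemma gives $\E[\tZ_{ij}^2]\le1$, and $\beta_{ij,n}\to0$ because $\beta$ metrizes
convergence in law \cite[Theorem~11.3.3]{Dud}. Divide~\eqref{eq:bound} by
$\varphi_C(F_n)$ and conclude as before.
\end{proof}

Finally, matching the covariances for every pair turns $B$ into a sum of third moments.

\begin{corollary}[One-term Edgeworth expansion]
Let $(Z,Y_{ij})$ be centered Gaussian with the covariance of $(F,\tG_{ij}(F))$ for all
$i,j$, and let $\beta_{ij}$ be the distance between these two vectors. Then
\begin{multline*}
\Big|\E[g(F)]-\E[g(Z)]-\frac16\sum_{i,j,k}\E[F_iF_jF_k]\E[\partial_{ijk}g(Z)]\Big|\\
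\le\frac32K(g)\sum_{i,j}\sigma_{ij}\sqrt{\beta_{ij}}.
\end{multline*}
Along a sequence as in Theorem~\ref{thm:main}, the right side is $o(\Delta_\Gamma(F_n))$.
\end{corollary}

\begin{proof}
Here $A=0$ and $\sigma_{ij}\rho_{ijk}=\E[\Gamma_{ij}(F)F_k]$. Apply~\eqref{eq:mall} to
$f(x)=R^2\tanh(x_i/R)\tanh(x_k/R)$ and let $R\to\infty$. By dominated convergence,
\[
\E[F_iF_jF_k]=\E[\Gamma_{ij}(F)F_k]+\E[\Gamma_{kj}(F)F_i].
\]
Since $\partial_{ijk}g$ is symmetric in its indices, the triple sum in the statement equals
$2B$, and~\eqref{eq:bound} gives the inequality. The last assertion follows as
in~\eqref{eq:rate}.
\end{proof}

This recovers \cite[Theorem~3.7a)]{Cam}, without the boundedness condition imposed there on
the normalized third moments.

\section{An example}\label{sec:example}

We show that condition~(ii) of Theorem~\ref{thm:main} is needed. Let $(e_l)$ be an
orthonormal sequence in $\HH$, put $\xi_l=X(e_l)$, and define
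\[
S_p=\frac1{\sqrt{2p}}\sum_{l=1}^p(\xi_l^2-1),\qquad
F_n=\begin{cases}(S_n,S_{n^2})&\text{for even }n,\\(S_{n^2},S_n)&\text{for odd }n.\end{cases}
\]
We have $L^{-1}S_p=-S_p/2$. For $p\le q$, the variable
\[
\frac12\langle DS_p,DS_q\rangle_\HH=\frac1{\sqrt{pq}}\sum_{l=1}^p\xi_l^2
\]
has variance $2/q$. Thus one of $\sigma_{11,n}$ and $\sigma_{22,n}$, depending on the
parity of $n$, equals $\sqrt{2/n}$, while the other three $\sigma_{ij,n}$ equal
$\sqrt2/n$. It follows that $\Delta_\Gamma(F_n)\sim\sqrt{2/n}$ and that no pair satisfies
$\sigma_{ij,n}\asymp\Delta_\Gamma(F_n)$. With $\I=\emptyset$, condition~(i) is void and
all $\rho_{ijk,n}$ vanish, so~\eqref{eq:main} would assert that
$\E[g(F_n)]-\E[g(Z_n)]=o(\Delta_\Gamma(F_n))$.

Take $g(x)=\sin x_1+\sin x_2$, for which $\E[g(Z_n)]=0$. With $u=\sqrt{2/p}$,
\[
\E[\mathrm{e}^{\mathrm{i}S_p}]
=\exp\Big(-\frac{\mathrm{i}}{u}-\frac{\log(1-\mathrm{i}u)}{u^2}\Big)
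=\exp\Big(-\frac12-\frac{\mathrm{i}u}3+O(u^2)\Big).
\]
Taking imaginary parts for $p=n$ and $p=n^2$, we obtain
\[
\frac{\E[g(F_n)]-\E[g(Z_n)]}{\Delta_\Gamma(F_n)}\to-\frac{1}{3\sqrt{\mathrm{e}}}\neq0 .
\]

On the other hand, $\tG_{ii}(F_n)=F_{i,n}$, and the central limit theorem shows that $F_n$
converges in law to a standard Gaussian vector, its covariance tending to the identity.
Hence Theorem~\ref{thm:main} applies with $\I=\{(1,1),(2,2)\}$. Its correction term is
$-(\sigma_{11,n}+\sigma_{22,n})/(3\sqrt{\mathrm{e}})$, in agreement with the limit above.

\begin{thebibliography}{NPRei10}

\bibitem[Cam13]{Cam}
S.~Campese, \emph{Optimal convergence rates and one-term Edgeworth expansions for
multidimensional functionals of Gaussian fields}, ALEA Lat. Am. J. Probab. Math. Stat.
\textbf{10} (2013), 881--919; arXiv:1305.6523.

\bibitem[Che23]{Chen}
H.~Chen, \emph{Optimal rate of convergence for vector-valued Wiener--It\^o integral},
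arXiv:2303.03047.

\bibitem[CCL26]{CCL}
H.~Chen, Y.~Chen and Y.~Liu, \emph{Optimal Sobolev rate for Gaussian density approximation
of Wiener chaos vectors}, arXiv:2609.07066.

\bibitem[Dud02]{Dud}
R.~M. Dudley, \emph{Real analysis and probability}, Cambridge University Press, 2002.

\bibitem[Man26]{Man}
P.~Mansanarez, \emph{Edgeworth expansion on sums of Wiener chaos}, arXiv:2611.19528.

\bibitem[MPS25]{MPS}
P.~Mansanarez, G.~Poly and Y.~Swan, \emph{Edgeworth expansion on Wiener chaos},
arXiv:2510.14002.

\bibitem[NP09a]{NP09a}
I.~Nourdin and G.~Peccati, \emph{Stein's method on Wiener chaos}, Probab. Theory Related
Fields \textbf{145} (2009), 75--118.

\bibitem[NP09b]{NP09b}
I.~Nourdin and G.~Peccati, \emph{Stein's method and exact Berry--Esseen asymptotics for
functionals of Gaussian fields}, Ann. Probab. \textbf{37} (2009), 2231--2261.

\bibitem[NP12]{NP12}
I.~Nourdin and G.~Peccati, \emph{Normal approximations with Malliavin calculus: from
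Stein's method to universality}, Cambridge University Press, 2012.

\bibitem[NPRei10]{NPRei}
I.~Nourdin, G.~Peccati and G.~Reinert, \emph{Invariance principles for homogeneous sums:
universality of Gaussian Wiener chaos}, Ann. Probab. \textbf{38} (2010), 1947--1985.

\bibitem[NPR\'ev10]{NPRev}
I.~Nourdin, G.~Peccati and A.~R\'eveillac, \emph{Multivariate normal approximation using
Stein's method and Malliavin calculus}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{46} (2010), 45--58.

\bibitem[Nua06]{Nua}
D.~Nualart, \emph{The Malliavin calculus and related topics}, second ed., Springer, 2006.

\bibitem[Pis86]{Pis}
G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Probability and
analysis (Varenna, 1985), Lecture Notes in Math. 1206, Springer, 1986, pp.~167--241.

\bibitem[TY17]{TY}
C.~A. Tudor and N.~Yoshida, \emph{Asymptotic expansion for vector-valued sequences of
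random variables with focus on Wiener chaos}, arXiv:1712.03123.

\end{thebibliography}

\end{document}
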